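\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\wD}{\widehat D}
\newcommand{\wt}{\widehat\tau}

\title[Periods and Putnam's inequality]
{Periods and the sharp Putnam inequality for Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bergman space, self-commutator, Hankel operator, periods,
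torsion function}

\begin{document}
\begin{abstract}
Bell, Ferguson and Lundberg conjectured that Putnam's bound for the
self-commutator of multiplication by $z$ can be halved on Bergman
spaces. Olsen and Reguera proved this for simply connected domains,
and B\'en\'eteau and Khavinson asked about arbitrary domains and the
effect of connectivity. We prove the inequality for every bounded
plane domain. The deficit is comparable to the Saint-Venant deficit,
with absolute constants, and holes lower the bound by an explicit
period energy. The proof follows the Bergman norm along the level sets
of the torsion function. A separate argument gives the constant
$1/(2\pi)$ for every bounded holomorphic symbol on every pseudoconvex
domain, with the area of the image counted without multiplicity.
\end{abstract}
\maketitle

\section{Introduction}
Putnam's inequality bounds the self-commutator of a hyponormal
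operator by $1/\pi$ times the area of its spectrum \cite{Putnam}.
The constant is attained on the Hardy space of the disc. On the
Bergman space of a simply connected domain it can be divided by two.
We show that the same is true in every connectivity, and we measure
the further gain that comes from the holes.

Let $\Omega\Subset\C$ be a domain, with no assumption on its boundary,
and write $|\Omega|$ for its area. Let $P$ be the orthogonal projection
of $L^2(\Omega)$ onto the Bergman space $A^2(\Omega)$. For a bounded
holomorphic function $\psi$ and $h\in A^2(\Omega)$, put
\[
T_\psi h=\psi h,\qquad H_{\bar\psi}h=(I-P)(\bar\psi h).
\]
Since $T_\psi^*h=P(\bar\psi h)$, we have
\begin{equation}\label{eq:hankel}
\langle[T_\psi^*,T_\psi]h,h\rangle=\|H_{\bar\psi}h\|^2,
\qquad \|[T_\psi^*,T_\psi]\|=\|H_{\bar\psi}\|^2.
\end{equation}
The torsion function $\tau=\tau_\Omega\in W^{1,2}_0(\Omega)$ solves
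$-\Delta\tau=1$. It is smooth, positive and bounded. Define the
scale-invariant quantities
\[
s(\Omega)=\frac{8\pi}{|\Omega|^2}\int_\Omega\tau\,dA,\qquad
\gamma(\Omega)=\frac{2\pi}{|\Omega|}\,\|[T_z^*,T_z]\|.
\]
Both equal $1$ on a disc. The Saint-Venant inequality says that
$s\le1$. The problem is to prove that $\gamma\le1$.

\subsection{The torsion estimate}

\begin{maintheorem}\label{main:torsion}
For every bounded plane domain $\Omega$ and every $h\in A^2(\Omega)$,
\begin{equation}\label{intro:torsion}
\|H_{\bar z}h\|^2\le4\int_\Omega\tau|h|^2\,dA
\le\frac{|\Omega|}{4\pi}\sqrt{1+3s(\Omega)}\,\|h\|^2.
\end{equation}
Moreover,
\begin{equation}\label{intro:sandwich}
s(\Omega)\le\gamma(\Omega)\le\tfrac12\sqrt{1+3s(\Omega)}\le1.
\end{equation}
In particular, $\|[T_z^*,T_z]\|\le|\Omega|/(2\pi)$. Equality holds
if and only if $\Omega$ is a disc with a relatively closed polar set
removed.
\end{maintheorem}

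Thus $\frac38(1-s)\le1-\gamma\le1-s$. Corollary~\ref{cor:stability}
converts this into a stability estimate with the optimal exponent.

\subsection{Periods and general symbols}
Suppose that $\partial\Omega$ consists of disjoint smooth Jordan curves
$\Gamma_0,\ldots,\Gamma_N$, where $\Gamma_0$ is the outer one.
Let $\omega_j$ be the harmonic measure of $\Gamma_j$, and put
\[
C_{jk}=\int_\Omega\nabla\omega_j\cdot\nabla\omega_k\,dA,\qquad
\nu_j=\int_\Omega\omega_j\,dA,\qquad 1\le j,k\le N.
\]
The period matrix $C$ is positive definite. We call
$\mathcal E(\Omega)=\nu^TC^{-1}\nu$ the period energy of $\Omega$.
It is positive exactly when $N\ge1$.

\begin{maintheorem}\label{main:period}
For every smoothly bounded plane domain,
\begin{equation}\label{intro:period}
\|[T_z^*,T_z]\|^2\le\frac{|\Omega|^2}{4\pi^2}
-\frac3{2\pi}\,\mathcal E(\Omega).
\end{equation}
The inequality is false if $3/(2\pi)$ is replaced by any constant
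larger than $4/\pi$.
\end{maintheorem}

The number of holes alone gives no such gain, since $s$, and hence
$\gamma$, tends to $1$ when $N$ holes in a disc shrink to points.

The factor $1/2$ persists in greater generality. If $\phi$ is
plurisubharmonic, define $T_\psi$ and $H_{\bar\psi}$ as above on the
weighted space $A^2(\Omega,e^{-\phi})$. Then \eqref{eq:hankel} remains
valid. Put
\[
\lambda(\psi)=\inf_{g\in H^\infty(\Omega)}\ \sup_\Omega|\bar\psi-g|.
\]

\begin{maintheorem}\label{main:general}
Let $\Omega\subset\C^n$ be a pseudoconvex domain, let
$\phi\not\equiv-\infty$ be plurisubharmonic, and let
$\psi\in H^\infty(\Omega)$. On $A^2(\Omega,e^{-\phi})$,
\begin{equation}\label{intro:general}
\|[T_\psi^*,T_\psi]\|\le\tfrac12\lambda(\psi)^2
\le\frac{|\psi(\Omega)|}{2\pi}.
\end{equation}
Both constants are optimal in every dimension.
\end{maintheorem}

This includes all plane domains. The area $|\psi(\Omega)|$ is that
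of the image as a set.

\subsection{Earlier work and the proof}
Bell--Ferguson--Lundberg \cite{BFL} related the Bergman
self-commutator to torsional rigidity and conjectured the factor
$1/2$. The lower bound in \eqref{intro:sandwich} is theirs.
Olsen--Reguera \cite{OR} proved by a power series computation that
\[
\|H_{\bar\psi}\|^2\le\frac1{2\pi}\int_\D|\psi'|^2\,dA
\quad\text{on }A^2(\D).
\]
By conformal mapping this gives $\gamma\le1$ on simply connected
domains. They also found the sharp constants for the standard weights
on the disc, which we do not recover. Fleeman--Khavinson \cite{FK}
showed that discs are the only simply connected extremals.
B\'en\'eteau--Khavinson \cite{BK} asked for a proof that avoids the
power series computation and extends to arbitrary domains, and for
bounds that reflect connectivity. Theorems~\ref{main:torsion}
and~\ref{main:general} answer the first question, and
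Theorem~\ref{main:period} gives an answer to the second. We know of no
earlier proof of $\gamma\le1$ for general multiply connected domains.
Even on $A^2(\D)$, Theorem~\ref{main:general} improves the displayed
inequality for bounded symbols that are not univalent.

The emphasis on periods in Theorems~\ref{main:torsion} and~\ref{main:period} comes
from Deng--Huang--Liu \cite{DHL}. They vary a domain through the
sublevels of its Green function. They separate the part of a
holomorphic differential that carries periods, account for it in the
Dirichlet energy of a single-valued function, and integrate the
resulting inequality over the levels. Their argument bounds the
eigenvalues of the first variation from above. We use the levels of
the torsion function, and we need a bound from below.

On a simply connected level this bound follows from Carleman's
inequality \cite{Carleman}. Periods make that inequality false in
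general. Theorem~\ref{thm:boundary} is our substitute for it and is
the main step of the paper. It involves the area of a level set with
its holes filled in. The loss caused by filling is recovered from the
isoperimetric inequality, because the holes also add perimeter.

The remaining tools are classical. The level-set calculus is that of
\cite{Bandle,Talenti}, and Lemma~\ref{lem:floating} adapts the method
of P\'olya--Weinstein \cite{PW}. Lemma~\ref{lem:weighted} is an
estimate of Donnelly--Fefferman type \cite{DF}, proved by the change of
weight of Berndtsson--Charpentier \cite{BC}. The second inequality in
\eqref{intro:general} is Alexander's estimate \cite{Alexander}.
Axler--Shapiro \cite{AS} used it to prove Putnam's inequality for
subnormal operators, and our proof of Theorem~\ref{main:general}
adds one further estimate to theirs. That proof does not use levels
or periods. It gives a second proof of $\gamma\le1$, but not of
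Theorem~\ref{main:period}; see Remark~\ref{rem:compare}.

Section~\ref{sec:hankel} compares Hankel operators with the torsion
function. Section~\ref{sec:boundary} proves the boundary inequality,
and Section~\ref{sec:flow} integrates it to obtain
Theorem~\ref{main:torsion}. Theorems~\ref{main:period}
and~\ref{main:general} are proved in Sections~\ref{sec:deficit}
and~\ref{sec:general}.

\section{Hankel operators and the torsion function}\label{sec:hankel}
This section contains the first inequality in each of
\eqref{intro:torsion} and \eqref{intro:sandwich}. We state the upper
bound in $\C^n$, since it will be used again in
Section~\ref{sec:general}.

We need H\"ormander's theorem \cite{Hormander} in the following form
\cite[Appendix]{Blocki}. Let $\Omega$ be pseudoconvex, $\Theta$
plurisubharmonic, and $\alpha$ a smooth $\bar\partial$-closed
$(0,1)$-form. Suppose that $J\ge0$ is continuous and that
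$i\bar\alpha\wedge\alpha\le J\,i\partial\bar\partial\Theta$.
Then $\bar\partial v=\alpha$ has a solution with
$\int|v|^2e^{-\Theta}\le\int Je^{-\Theta}$.

\begin{lemma}[Weighted estimate]\label{lem:weighted}
Let $\Omega,\phi,\psi$ be as in Theorem~\ref{main:general}. Suppose
that $\eta$ is smooth, positive and bounded on $\Omega$, and that
$-i\partial\bar\partial\eta\ge i\,d\psi\wedge d\bar\psi$. Then
\[
\|H_{\bar\psi}h\|^2\le\int_\Omega\eta|h|^2e^{-\phi},
\qquad h\in A^2(\Omega,e^{-\phi}).
\]
\end{lemma}
\begin{proof}
Replacing $\eta$ by $\eta+\varepsilon$ and letting
$\varepsilon\downarrow0$ at the end, we may assume that $\inf\eta>0$.
The weights $e^{-\phi}$, $\eta e^{-\phi}$ and $\eta^2e^{-\phi}$ then
give equivalent norms.

Let $u$ be the element of $\bar\psi h+A^2(\Omega,e^{-\phi})$ with least
norm in $L^2(\eta e^{-\phi})$. It is smooth, and
$\bar\partial u=h\,d\bar\psi$. Put $\Theta=\phi-2\log\eta$.
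The function $u/\eta$ is orthogonal to the holomorphic functions in
$L^2(e^{-\Theta})$. Hence it is the least-norm solution in that space of
\[
\bar\partial v=\alpha:=\frac1\eta
\Bigl(h\,d\bar\psi-u\,\frac{\bar\partial\eta}{\eta}\Bigr).
\]
The hypothesis gives $i\partial\bar\partial\Theta\ge2\Xi$, where
\[
\Xi=\frac{i\,d\psi\wedge d\bar\psi}{\eta}
+\frac{i\,\partial\eta\wedge\bar\partial\eta}{\eta^2}\ge0.
\]
The Cauchy--Schwarz inequality, applied on each tangent vector, gives
$i\bar\alpha\wedge\alpha\le\eta^{-2}(\eta|h|^2+|u|^2)\,\Xi$.
H\"ormander's theorem therefore yields
\[
\int_\Omega|u|^2e^{-\phi}
\le\frac12\int_\Omega\bigl(\eta|h|^2+|u|^2\bigr)e^{-\phi}.
\]
All these integrals are finite, so
$\int|u|^2e^{-\phi}\le\int\eta|h|^2e^{-\phi}$. Finally,
$H_{\bar\psi}h$ is the element of the same coset with least norm in
$L^2(e^{-\phi})$.
\end{proof}

\begin{corollary}[Comparison with torsion]\label{cor:compare}
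On a bounded plane domain, $\|H_{\bar z}h\|^2\le4\int\tau|h|^2\,dA$
for all $h\in A^2(\Omega)$, and $\gamma(\Omega)\ge s(\Omega)$.
\end{corollary}
\begin{proof}
For the first assertion take $\phi=0$, $\psi=z$ and $\eta=4\tau$,
so that $\eta_{z\bar z}=-1$. For the second, put $u=H_{\bar z}1$.
Since $u_{\bar z}=1$ and $\tau\in W^{1,2}_0(\Omega)$,
\[
\int_\Omega\tau\,dA=-\int_\Omega u\,\tau_{\bar z}\,dA
\le\tfrac12\|u\|\,\|\nabla\tau\|
=\tfrac12\|u\|\Bigl(\int_\Omega\tau\,dA\Bigr)^{1/2}.
\]
Thus $|\Omega|\,\|H_{\bar z}\|^2\ge\|u\|^2\ge4\int\tau\,dA$.
\end{proof}

\section{Periods and the boundary inequality}\label{sec:boundary}
In this section $D$ is a bounded plane domain with $C^\infty$ boundary.
Write $\Gamma_0$ for its outer boundary curve and
$\Gamma'=\partial D\setminus\Gamma_0$. Let $\wD$ be the Jordan domain
bounded by $\Gamma_0$, and put
\[
\tau=\tau_D,\qquad \wt=\tau_{\wD},\qquad \beta=\frac{4\pi}{|\wD|}.
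\]
The Hopf lemma gives $|\nabla\tau|>0$ on $\partial D$. For $\Phi$
harmonic in $D$ and smooth on $\overline D$, Green's formula gives
\begin{equation}\label{eq:balayage}
\int_{\partial D}\Phi\,|\nabla\tau|\,d\sigma=\int_D\Phi\,dA,
\end{equation}
where $d\sigma$ is arc length. The same holds for $\wD$ and $\wt$.

\begin{theorem}[Boundary inequality]\label{thm:boundary}
If $h$ is holomorphic near $\overline D$, then
\begin{equation}\label{eq:boundary}
\int_{\partial D}\frac{|h|^2}{|\nabla\tau|}\,d\sigma
\ge\frac{4\pi}{|\wD|}\int_D|h|^2\,dA.
\end{equation}
\end{theorem}

We will solve $w_{\bar z}=\bar h$ with a bound for $w$ on $\partial D$.
The solution is the sum of a harmonic function on $\wD$ and a
function vanishing on $\Gamma_0$, which accounts for the periods of $h$.
On $\Gamma'$ the two parts are estimated with the complementary weights
$1-\beta\wt$ and $\beta\wt$. This allows them to be added without loss.

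\subsection{The harmonic part}

\begin{lemma}[Pointwise bound]\label{lem:pointwise}
We have $\beta\wt\le1$. Let $F$ be complex harmonic in $\wD$ and smooth
on its closure. There are a holomorphic function $g$ and a harmonic
function $\Phi\ge0$, both smooth on the closure of $\wD$, such that
\[
|F-g|^2\le(1-\beta\wt)\,\Phi,\qquad
\int_{\wD}\Phi\,dA\le\frac4\beta\int_{\wD}|F_{\bar z}|^2\,dA.
\]
\end{lemma}
\begin{proof}
Let $\varphi:\D\to\wD$ be a Riemann map. It is smooth on $\overline\D$.
Let $\mu$ be normalized arc length on $\T$, and let $\mathcal P$ denote
the Poisson integral. Put
\[
Q(z)=\int_\T\Bigl|\frac{\varphi(\zeta)-\varphi(z)}{\zeta-z}\Bigr|^2
d\mu(\zeta).
\]
This function is smooth and positive on $\overline\D$. Since
$4\wt+|z|^2$ is harmonic,
\[
4\wt(\varphi(z))=\mathcal P[|\varphi|^2](z)-|\varphi(z)|^2
=\mathcal P\bigl[|\varphi-\varphi(z)|^2\bigr](z)=(1-|z|^2)\,Q(z).
\]
Taking the normal derivative shows that $|\nabla\wt|\,d\sigma$ pulls
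back to $\pi Q\,d\mu$. Its total mass is $|\wD|$.

Let $E$ be the outer function with $|E|^2=\pi Q/|\wD|$ on $\T$.
It is smooth and has no zeros on $\overline\D$, and
$\int|E|^2d\mu=1$. The function $Q/|E|^2$ is an integral of squared
moduli of holomorphic functions, so it is subharmonic. It equals
$|\wD|/\pi$ on $\T$. By the maximum principle,
\begin{equation}\label{eq:outer}
\beta\,\wt(\varphi(z))\le(1-|z|^2)|E(z)|^2\le1,\qquad z\in\D,
\end{equation}
where the last step is the standard bound for a unit vector of $H^2$.

We now regard $F$ as a function on $\D$. Write
$F=\sum_{n\in\mathbb Z}c_n\zeta^n$ on $\T$ and
$E=\sum_{l\ge0}E_l\zeta^l$. Let $P_+$ be the projection onto the
nonnegative frequencies, and let $P_-=I-P_+$. Define
\[
g=E^{-1}P_+(FE),\qquad w=F-g,\qquad \Phi=\mathcal P[|w|^2].
\]
Then $w$ is harmonic in $\D$, and $wE=P_-(FE)$ on $\T$. Hence
\[
\int_\T|wE|^2d\mu
=\sum_{j\ge1}\Bigl|\sum_{l\ge0}c_{-j-l}E_l\Bigr|^2
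\le\sum_{j\ge1}\sum_{l\ge0}|c_{-j-l}|^2
=\sum_{n\ge1}n|c_{-n}|^2=\frac1\pi\int|F_{\bar z}|^2\,dA.
\]
The last integral is conformally invariant. By \eqref{eq:balayage}
on $\wD$, we have $\int_{\wD}\Phi\,dA=|\wD|\int_\T|wE|^2d\mu$.
This proves the bound for $\Phi$.

Fix $z\in\D$ and put $k_z(\zeta)=(1-|z|^2)^{1/2}/(1-\bar z\zeta)$,
so that $|k_z|^2$ is the Poisson kernel. In $L^2(\mu)$,
\[
w(z)=\langle w\bar k_z,\bar k_z\rangle,\qquad
\|w\bar k_z\|^2=\Phi(z),\qquad
\langle w\bar k_z,\bar E\rangle=\langle wE,k_z\rangle=0.
\]
The last equality holds because $wE$ has only negative frequencies.
We may therefore replace $\bar k_z$ in the second entry of the first
inner product by its component orthogonal to the unit vector $\bar E$.
That component has squared norm $1-(1-|z|^2)|E(z)|^2$. Thus
\[
|w(z)|^2\le\bigl(1-(1-|z|^2)|E(z)|^2\bigr)\Phi(z),
\]
and \eqref{eq:outer} completes the proof.
\end{proof}

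\subsection{The period part}

\begin{lemma}[Energy bound on the holes]\label{lem:holes}
For every complex $v\in W^{1,2}_0(\wD)$,
\[
\int_{\Gamma'}\frac{|v|^2}{\wt}\,|\nabla\tau|\,d\sigma
\le\int_{\wD}|\nabla v|^2\,dA.
\]
\end{lemma}
\begin{proof}
Assume that $\Gamma'$ is not empty. Extend $\tau$ by zero and put
$\Psi=\wt-\tau$. This function is Lipschitz, vanishes on $\Gamma_0$,
and equals $\wt$ on $\wD\setminus D$. It is harmonic in $D$, so it is
positive throughout $\wD$. If $\chi\ge0$ is Lipschitz with compact
support in $\wD$, integration by parts gives
\[
\int_{\wD}\nabla\Psi\cdot\nabla\chi\,dA
=\int_{\wD\setminus D}\chi\,dA+\int_{\Gamma'}\chi|\nabla\tau|\,d\sigma
\ge\int_{\Gamma'}\chi|\nabla\tau|\,d\sigma.
\]
For $v\in C_c^\infty(\wD)$, take $\chi=|v|^2/\Psi$ and use Picone's
identity
\[
\nabla\Psi\cdot\nabla\frac{|v|^2}{\Psi}
=|\nabla v|^2-\Bigl|\nabla v-\frac v\Psi\nabla\Psi\Bigr|^2.
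\]
The general case follows by density and the trace theorem.
\end{proof}

\subsection{Proof of the boundary inequality}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
The Cauchy transform
\[
F_0(z)=\frac1\pi\int_D\frac{\overline{h(\zeta)}}{z-\zeta}\,dA(\zeta)
\]
is continuous on $\C$ and smooth up to $\partial D$ from either side.
It satisfies $(F_0)_{\bar z}=\bar h\,\mathbf 1_D$. Let $F$ be the
harmonic extension of $F_0|_{\Gamma_0}$ to $\wD$, and put
$v=F_0-F\in W^{1,2}_0(\wD)$.

The function $F_{\bar z}$ is antiholomorphic on $\wD$. By Stokes'
theorem it is orthogonal to $v_{\bar z}$ in $L^2(\wD)$, and
$\int|v_{\bar z}|^2=\frac14\int|\nabla v|^2$. Hence
\begin{equation}\label{eq:split}
\int_D|h|^2\,dA=\int_{\wD}|F_{\bar z}|^2\,dA
+\frac14\int_{\wD}|\nabla v|^2\,dA.
\end{equation}
On $D$ this corresponds to the decomposition
$h=\overline{F_{\bar z}}+\overline{v_{\bar z}}$. The first summand has a
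primitive, and the second has the same periods as $h$.

Choose $g$ and $\Phi$ by Lemma~\ref{lem:pointwise}, and set
$w=(F-g)+v$. Then $w_{\bar z}=\bar h$ in $D$. On $\Gamma_0$ we have
$v=0$, so $|w|^2\le\Phi$. On $\Gamma'$ put $x=\beta\wt\in(0,1]$.
The Cauchy--Schwarz inequality gives
\[
|w|^2\le\Bigl(\sqrt{1-x}\,\sqrt\Phi+\sqrt x\,\frac{|v|}{\sqrt x}\Bigr)^2
\le\Phi+\frac{|v|^2}{\beta\wt}.
\]
Integrate against $|\nabla\tau|\,d\sigma$ and apply
\eqref{eq:balayage} and Lemma~\ref{lem:holes}. Since $\Phi\ge0$,
\begin{align*}
\int_{\partial D}|w|^2|\nabla\tau|\,d\sigma
&\le\int_D\Phi\,dA+\frac1\beta\int_{\wD}|\nabla v|^2\,dA\\
&\le\frac4\beta\Bigl(\int_{\wD}|F_{\bar z}|^2\,dA
+\frac14\int_{\wD}|\nabla v|^2\,dA\Bigr)
=\frac4\beta\int_D|h|^2\,dA.
\end{align*}
The last step is \eqref{eq:split}. Finally, Stokes' theorem gives
$\int_D|h|^2\,dA=\frac1{2i}\int_{\partial D}hw\,dz$. Therefore
\[
\Bigl(\int_D|h|^2\,dA\Bigr)^2
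\le\frac14\int_{\partial D}\frac{|h|^2}{|\nabla\tau|}\,d\sigma
\int_{\partial D}|w|^2|\nabla\tau|\,d\sigma
\le\frac1\beta\int_{\partial D}\frac{|h|^2}{|\nabla\tau|}\,d\sigma
\int_D|h|^2\,dA,
\]
which proves \eqref{eq:boundary}.
\end{proof}

\begin{remark}\label{rem:single}
It is essential that $h$ be single-valued. On the annulus
$\varepsilon<|z|<1$, replace $|h|^2$ by $|z|^{-1}$, whose logarithm
is harmonic. As $\varepsilon\downarrow0$, the left side of
\eqref{eq:boundary} tends to $4\pi$ and the right side to $8\pi$.
Thus subharmonicity of $\log|h|$, which suffices for Carleman's
inequality on a Jordan domain, does not imply
Theorem~\ref{thm:boundary}.
\end{remark}

\section{Variation along the torsion levels}\label{sec:flow}
We apply Theorem~\ref{thm:boundary} to each component of each regular
superlevel set of $\tau$. The levels may change topology, but we need
only absolute continuity across the critical values.

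\subsection{The first variations}
Let $\Omega$ have smooth boundary, and let $h$ be holomorphic near
$\overline\Omega$. For $0\le t\le t_1=\max\tau$, put
\[
\Omega_t=\{\tau>t\},\qquad a(t)=|\Omega_t|,\qquad
m(t)=\int_{\Omega_t}|h|^2\,dA.
\]
The function $\tau$ is real analytic and nonconstant, so its critical
set has zero area. By the coarea formula, $a$ and $m$ are absolutely
continuous on $[0,t_1]$. By Sard's theorem, almost every $t\in(0,t_1)$
is a regular value, and for almost every such $t$,
\begin{equation}\label{eq:first}
-a'(t)=\int_{\partial\Omega_t}\frac{d\sigma}{|\nabla\tau|},\qquad
-m'(t)=\int_{\partial\Omega_t}\frac{|h|^2}{|\nabla\tau|}\,d\sigma.
\end{equation}
At a regular value, $\Omega_t$ has finitely many components. Each is
smoothly bounded and has torsion function $\tau-t$. Define
\[
X(t)=-\frac{a(t)a'(t)}{4\pi},\qquad B(t)=\frac{X(t)+3a(t)}4.
\]

\begin{lemma}[Area of the filled levels]\label{lem:filled}
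For almost every $t\in(0,t_1)$, we have $X(t)\ge a(t)$, and every
component $D$ of $\Omega_t$ satisfies $|\wD|\le B(t)$.
\end{lemma}
\begin{proof}
Let $L$ be the length of $\partial\Omega_t$. Since
$\int_{\partial\Omega_t}|\nabla\tau|\,d\sigma=a(t)$, the
Cauchy--Schwarz inequality and \eqref{eq:first} give $L^2\le4\pi X$.
The isoperimetric inequality then gives $X\ge a$.

Let $S=|\wD|-|D|$ be the total area of the holes of $D$. Applying the
isoperimetric inequality to $\wD$ and to each hole, we obtain
$L\ge2\sqrt\pi\,(|\wD|^{1/2}+S^{1/2})$. Since $|\wD|\ge S$,
\[
X\ge|\wD|+S+2\bigl(|\wD|\,S\bigr)^{1/2}\ge|\wD|+3S
=4|\wD|-3|D|\ge4|\wD|-3a. \qedhere
\]
\end{proof}

\subsection{Proof of the torsion estimate}

\begin{proof}[Proof of \eqref{intro:torsion} and \eqref{intro:sandwich}]
First let $\Omega$ and $h$ be as in the preceding subsection. Since
$\int_0^{t_1}X\,dt=|\Omega|^2/(8\pi)$ and
$\int_0^{t_1}a\,dt=\int_\Omega\tau\,dA$, we have
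\begin{equation}\label{eq:integrals}
1-s(\Omega)=\frac{8\pi}{|\Omega|^2}\int_0^{t_1}(X-a)\,dt\ge0,\qquad
\int_0^{t_1}B\,dt=\frac{|\Omega|^2}{32\pi}\bigl(1+3s(\Omega)\bigr).
\end{equation}
Sum \eqref{eq:boundary} over the components of $\Omega_t$.
By \eqref{eq:first} and Lemma~\ref{lem:filled},
\begin{equation}\label{eq:ode}
-m'(t)\ge\frac{4\pi}{B(t)}\,m(t)\quad\text{almost everywhere}.
\end{equation}
The layer-cake formula and the Cauchy--Schwarz inequality now give
\begin{align*}
\Bigl(\int_\Omega\tau|h|^2\,dA\Bigr)^2
=\Bigl(\int_0^{t_1}m\,dt\Bigr)^2
&\le\int_0^{t_1}B\,dt\int_0^{t_1}\frac{m^2}B\,dt\\
&\le\int_0^{t_1}B\,dt\int_0^{t_1}\frac{-mm'}{4\pi}\,dt
=\frac{m(0)^2}{8\pi}\int_0^{t_1}B\,dt.
\end{align*}
Together with \eqref{eq:integrals}, this is the second inequality
in \eqref{intro:torsion}.

For an arbitrary bounded domain, take an increasing exhaustion by
smoothly bounded domains $\Omega_j\Subset\Omega$. Their torsion
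functions increase to $\tau_\Omega$, so $s(\Omega_j)\to s(\Omega)$.
In particular, $s(\Omega)\le1$. For $h\in A^2(\Omega)$, apply the
estimate on $\Omega_j$ and pass to the limit by monotone convergence.
The remaining inequalities follow from Corollary~\ref{cor:compare}
and \eqref{eq:hankel}.
\end{proof}

\begin{remark}
If $\Omega$ is simply connected, so are the components of
$\Omega_t$, by the minimum principle. We can then take $B=a$ in
\eqref{eq:ode}, and the same proof gives $\gamma\le\sqrt s$.
We do not know whether this stronger bound holds in every connectivity.
It would follow if $|\wD|$ could be replaced by $|D|$ in
Theorem~\ref{thm:boundary}.
\end{remark}

\subsection{Equality and stability}
Let $\mathcal A(\Omega)$ be the Fraenkel asymmetry, that is, the minimum
of $|\Omega\mathbin\triangle G|/|\Omega|$ over discs $G$ of area
$|\Omega|$. Brasco--De Philippis--Velichkov \cite{BDV} proved that there
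is an absolute constant $c>0$ such that
\begin{equation}\label{eq:bdv}
1-s(\Omega)\ge c\,\mathcal A(\Omega)^2
\end{equation}
for every plane open set of finite area.

\begin{corollary}[Stability]\label{cor:stability}
Every bounded plane domain satisfies
$1-\gamma(\Omega)\ge\frac38c\,\mathcal A(\Omega)^2$, and the exponent
$2$ cannot be lowered. Moreover, $\gamma(\Omega)=1$ if and only if
$\Omega$ is a disc with a relatively closed polar set removed.
\end{corollary}
\begin{proof}
By \eqref{intro:sandwich},
$\gamma\le(1-\frac34(1-s))^{1/2}\le1-\frac38(1-s)$. Now apply
\eqref{eq:bdv}. An ellipse with semiaxes $p,q$ has $s=2pq/(p^2+q^2)$,
and its asymmetry is comparable to $|p/q-1|$ as $p/q\to1$.
Since $1-\gamma\le1-s$, the exponent is optimal.

If $\gamma=1$, then $s=1$, and $\Omega$ agrees with an open disc $G$
up to a null set. Since $\Omega$ is open, $\Omega\subset G$.
The functions $\tau_\Omega\le\tau_G$ have the same integral, so
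$\tau_G\in W^{1,2}_0(\Omega)$. Hence $\tau_G$ vanishes
quasi-everywhere outside $\Omega$. As it is continuous and positive in
$G$, the set $G\setminus\Omega$ is polar. Conversely, removing a
relatively closed polar set does not change $W^{1,2}_0(G)$.
Then $s=1$, and \eqref{intro:sandwich} gives $\gamma=1$.
\end{proof}

This completes the proof of Theorem~\ref{main:torsion}.

\section{The period deficit}\label{sec:deficit}
Let $\Omega$ be smoothly bounded, with the notation of
Theorem~\ref{main:period}. We compare $\tau$ with the solution of the
same equation that has no flux through any hole.

\begin{lemma}[Periods and torsion]\label{lem:floating}
We have
\[
\int_\Omega\tau\,dA+\mathcal E(\Omega)\le\frac{|\Omega|^2}{8\pi}.
\]
\end{lemma}
\begin{proof}
Let $n$ be the outward normal of $\Omega$. Green's formula gives
\[
\int_{\Gamma_j}\partial_n\tau\,d\sigma=-\nu_j,\qquad
\int_{\Gamma_j}\partial_n\omega_k\,d\sigma=C_{jk}.
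\]
Put $b=C^{-1}\nu$ and $\tau_0=\tau+\sum_kb_k\omega_k$. Then
$-\Delta\tau_0=1$, and $\tau_0=0$ on $\Gamma_0$. On $\Gamma_j$ the
function $\tau_0$ equals $b_j$ and has zero total flux. Also,
\[
\int_\Omega\tau_0\,dA=\int_\Omega\tau\,dA+\mathcal E(\Omega).
\]

Let $t>0$ be a regular value of $\tau_0$ different from all the $b_j$.
Suppose that $U_t=\{\tau_0>t\}$ is not empty. Its boundary consists of
the level set $\{\tau_0=t\}$ and the curves $\Gamma_j$ with $b_j>t$.
The flux condition gives
$\int_{\{\tau_0=t\}}|\nabla\tau_0|\,d\sigma=|U_t|$. Adjoin to $U_t$ the
closed holes bounded by these $\Gamma_j$. The resulting open set has
boundary $\{\tau_0=t\}$ and area at least $|U_t|$. Thus the level set
has length at least $(4\pi|U_t|)^{1/2}$.

The coarea formula and the Cauchy--Schwarz inequality give
$-\frac d{dt}|U_t|\ge4\pi$ for almost every such $t$. Hence
$|U_t|\le(|\Omega|-4\pi t)_+$, and
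\[
\int_\Omega\tau_0\,dA\le\int_0^\infty|U_t|\,dt
\le\frac{|\Omega|^2}{8\pi}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:period}]
The lemma says that $1-s\ge8\pi\mathcal E/|\Omega|^2$.
By \eqref{intro:sandwich},
\[
\gamma^2\le1-\tfrac34(1-s)\le1-\frac{6\pi\mathcal E}{|\Omega|^2}.
\]
Multiplying by $|\Omega|^2/(4\pi^2)$ gives \eqref{intro:period}.

For the last assertion, take $\Omega=\{\varepsilon<|z|<1\}$ and put
$\Lambda=\log(1/\varepsilon)$. Then
\[
\omega_1=\frac{\log(1/|z|)}{\Lambda},\qquad C=\frac{2\pi}{\Lambda},
\qquad
\tau_0=\frac{1-|z|^2}4-\frac{\varepsilon^2}2\log\frac1{|z|}.
\]
As $\varepsilon\downarrow0$, we obtain $\mathcal E\sim\pi/(8\Lambda)$
and $\int\tau_0\,dA=|\Omega|^2/(8\pi)+O(\varepsilon^2)$. Thus
$1-s=8\pi\mathcal E/|\Omega|^2+O(\varepsilon^2)$. Since
$\gamma^2\ge s^2\ge1-2(1-s)$,
\[
\|[T_z^*,T_z]\|^2\ge\frac{|\Omega|^2}{4\pi^2}
-\frac4\pi\,\mathcal E-O(\varepsilon^2),
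\]
and $\varepsilon^2=o(\mathcal E)$.
\end{proof}

\section{General symbols}\label{sec:general}
We now prove Theorem~\ref{main:general}. Lemma~\ref{lem:weighted} and
the definition of the Hankel operator give two bounds whose weights
add up to a constant.

For a bounded open set $U\subset\C$, put
\[
\mathcal C_U(z)=\frac1\pi\int_U\frac{dA(\zeta)}{z-\zeta}.
\]
The function $\bar z-\mathcal C_U$ is holomorphic in $U$. The
Ahlfors--Beurling inequality \cite{AB,GK} states that
$|\mathcal C_U|^2\le|U|/\pi$ on $\C$.

\begin{proof}[Proof of Theorem~\ref{main:general}]
Let $g\in H^\infty(\Omega)$, put $w=\bar\psi-g$, and choose
$r>\sup|w|$. Let $h\in A^2(\Omega,e^{-\phi})$. Since
$H_{\bar\psi}h=(I-P)(wh)$,
\begin{equation}\label{eq:one}
\|H_{\bar\psi}h\|^2\le\int_\Omega|w|^2|h|^2e^{-\phi}.
\end{equation}
The function $\eta=r^2-|w|^2$ is positive and bounded, and
\[
-i\partial\bar\partial\eta
=i\,d\psi\wedge d\bar\psi+i\,dg\wedge d\bar g
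\ge i\,d\psi\wedge d\bar\psi.
\]
Lemma~\ref{lem:weighted} therefore gives
\begin{equation}\label{eq:two}
\|H_{\bar\psi}h\|^2\le\int_\Omega(r^2-|w|^2)|h|^2e^{-\phi}.
\end{equation}
Adding \eqref{eq:one} and \eqref{eq:two}, we obtain
$2\|H_{\bar\psi}h\|^2\le r^2\|h\|^2$. Take the infimum over $r$ and $g$
to get the first inequality in \eqref{intro:general}.

If $\psi$ is constant, then $\lambda(\psi)=0$. Otherwise
$U=\psi(\Omega)$ is bounded and open. For
$g=(\bar z-\mathcal C_U)\circ\psi$ we have
$\bar\psi-g=\mathcal C_U\circ\psi$. Hence $\lambda(\psi)^2\le|U|/\pi$.

Finally, take $\Omega=\D^n$, $\phi=0$ and $\psi=z_1$. Then
$H_{\bar\psi}1=\bar z_1$ and $\|\bar z_1\|^2=\frac12\|1\|^2$.
Since $|\psi(\Omega)|=\pi$, equality holds throughout
\eqref{intro:general}.
\end{proof}

\begin{remark}\label{rem:compare}
For $\psi=z$ on the annulus $\varepsilon<|z|<1$, integration of
$(\bar z-g)\,dz$ over circles close to the two boundary components
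gives $\lambda(z)\ge1-\varepsilon$. Thus Theorem~\ref{main:general}
lowers the bound $|\Omega|/(2\pi)$ by at most $O(\varepsilon)$.
Theorem~\ref{main:period} lowers it by a quantity comparable to
$1/\log(1/\varepsilon)$, which is the true order of the deficit.
\end{remark}

\section*{Disclosure of assistance}
This paper, including its proofs, was produced by an AI language model.

\end{document}
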